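\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Lin}{\mathcal L}
\newcommand{\R}{\mathbf R}
\newcommand{\SH}{\mathbf{SH}}

\title[A short proof for super-covariant polynomials]
{A Short Proof of the Catalan Dimension of Super-Covariant Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\J_n$ be the ideal of $\Q[x_1,\dots,x_n]$ generated by the
quasi-symmetric polynomials without constant term. Aval, F.~Bergeron and
N.~Bergeron showed that the quotient by $\J_n$ has Catalan dimension, and
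found its Hilbert series and a basis indexed by Dyck paths. We give a short,
self-contained proof of all three results. One elementary recurrence shows
that $\J_n$ contains every monomial of degree $n$. It follows that the Dyck
monomials span the quotient, and a count of compositions shows that none of
them can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quasi-symmetric counterpart of the space of covariant
polynomials of the symmetric group. Write $X_n$ for the variables
$x_1,\dots,x_n$, and equip $\Q[X_n]$ with the scalar product
\begin{equation}\label{scal}
\langle P,Q\rangle=\big(P(\partial_{x_1},\dots,\partial_{x_n})\,Q\big)(0,\dots,0).
\end{equation}
The covariant polynomials are those orthogonal to the ideal generated by the
symmetric polynomials without constant term. Classically, they form a space of
dimension $n!$ \cite{artin,chev}.

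Now let $\J_n$ be the larger ideal generated by the {\sl quasi-symmetric}
polynomials \cite{ges} without constant term, and set
$$\R_n=\Q[X_n]/\J_n,\qquad \SH_n=\J_n^\perp.$$
The elements of $\SH_n$ are called {\sl super-covariant}. A superscript $(k)$
will denote the homogeneous component of degree $k$. Our goal is a simple proof
of the following theorem.

\begin{theo}[Aval, F.~Bergeron and N.~Bergeron \cite{ABB}]\label{main}
For every $n\ge1$,
\begin{equation}\label{dim}
\dim\SH_n=\dim\R_n=C_n=\frac1{n+1}\binom{2n}{n}.
\end{equation}
More precisely,
\begin{equation}\label{hilb}
\sum_{k\ge0}\dim\SH_n^{(k)}\,t^k=\sum_{k=0}^{n-1}\frac{n-k}{n+k}\binom{n+k}{k}t^k.
\end{equation}
\end{theo}

The original proof occupies two articles. Aval and N.~Bergeron \cite{AB}
obtained the upper bound by building a recursive family of polynomials
$G_\varepsilon\in\J_n$ and determining their leading monomials. The lower bound
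was proved in \cite{ABB} by a rewriting procedure, which shows that the
$G_\varepsilon$ span $\J_n$. Nadeau, Spink and Tewari \cite[Section 9]{NST} gave
a second proof, as one application of their theory of trimming operators,
forest polynomials and the Thompson monoid. Geometric interpretations of $\R_n$
are given in \cite{BG,NST2}.

The proof below replaces these constructions by two observations. First, the
upper bound needs only the fact that $\R_n$ vanishes in degree $n$, and this
fact has a direct proof of a few lines (Proposition \ref{van}). Second, {\sl
the upper bound implies the lower bound}. Indeed, monomials that span $\R_n$
generate $\Q[X_n]$ as a module over the quasi-symmetric polynomials, and the
Dyck monomials are only just numerous enough to do so. Thus no basis of $\J_n$,
monomial order, operator or dual basis is needed, and no result is quoted from
the papers above.

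Several ingredients are borrowed. The Dyck monomials come from \cite{AB,ABB}, as
does the idea of splitting one variable off a quasi-symmetric polynomial, which
is applied there to the fundamental basis. We apply it to Hoffman's {\sl
essential} quasi-symmetric polynomials \cite{hof}. The first case in the proof
of Proposition \ref{van} imitates a familiar computation with complete
homogeneous symmetric polynomials. Lemma \ref{gen} is the graded Nakayama lemma.
Comparing the Hilbert series of a ring with that of a subring is a standard
device of invariant theory; see \cite{GW,AvB} for related Hilbert series
computations with quasi-symmetric polynomials. To our knowledge, the two
observations above, and the proof that they give, are new.

Section 2 fixes notation and records two elementary identities. Section 3 shows
that $\J_n$ contains all monomials of degree $n$. In Section 4 we prove that the
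Dyck monomials form a basis of $\R_n$, and in Section 5 we read off \eqref{dim}
and \eqref{hilb}.

\section{Basic definitions}

A {\sl composition} is a finite, possibly empty, sequence
$\alpha=(\alpha_1,\dots,\alpha_r)$ of positive integers. Its {\sl length} is
$\ell(\alpha)=r$, and $|\alpha|$ is the sum of its parts. We write $\beta a$ for
the composition $\beta$ followed by one more part $a$. Sorting compositions by
length gives
\begin{equation}\label{comp}
\sum_\alpha t^{|\alpha|}=\sum_{r\ge0}\Big(\frac t{1-t}\Big)^r=\frac{1-t}{1-2t}.
\end{equation}

For $\nu\in\N^n$, put $X^\nu=x_1^{\nu_1}\cdots x_n^{\nu_n}$, and let $c(\nu)$ be
the sequence of non-zero entries of $\nu$. A polynomial $P$ is {\sl
quasi-symmetric} if its coefficient $[X^\nu]P$ depends only on $c(\nu)$. These
polynomials are spanned by the
$$M_\alpha(X_n)=\sum_{1\le i_1<\dots<i_r\le n}x_{i_1}^{\alpha_1}\cdots x_{i_r}^{\alpha_r},$$
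where $M_\emptyset=1$, and $M_\alpha(X_n)=0$ if $\ell(\alpha)>n$. Hence $\J_n$ is
the homogeneous ideal generated by the $M_\alpha(X_n)$ with
$\alpha\ne\emptyset$. As is well known, a product of quasi-symmetric polynomials
is quasi-symmetric. Indeed, in
$$[X^\nu]PQ=\sum_{\lambda+\mu=\nu}[X^\lambda]P\cdot[X^\mu]Q,$$
both $\lambda$ and $\mu$ vanish wherever $\nu$ does, so the sum depends only on
$c(\nu)$.

Allowing equal indices gives the {\sl essential} quasi-symmetric polynomials
$$E_\alpha(X_n)=\sum_{1\le i_1\le\dots\le i_r\le n}x_{i_1}^{\alpha_1}\cdots x_{i_r}^{\alpha_r},
\qquad E_\emptyset=1.$$
Grouping the terms according to which indices coincide expresses $E_\alpha$ as a
sum of polynomials $M_\gamma$ with $|\gamma|=|\alpha|$. For instance,
$E_{21}=M_{21}+M_3$. In particular, $E_\alpha(X_n)\in\J_n$ whenever
$\alpha\neq\emptyset$.

\begin{prop}
For $n\ge2$, $a\ge1$ and any composition $\beta$,
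\begin{equation}\label{rec}
E_{\beta a}(X_n)=E_{\beta a}(X_{n-1})+x_n^a\,E_\beta(X_n).
\end{equation}
\end{prop}

\begin{proof}
The last index in the sum defining $E_{\beta a}(X_n)$ is either smaller than $n$
or equal to $n$.
\end{proof}

The set of {\sl Dyck monomials} is
$$\B_n=\{X^\eta\ |\ \eta\in\N^n,\ \ \eta_1+\dots+\eta_i<i\ \text{ for }1\le i\le n\}.$$
The inequalities say that the lattice path with $\eta_i$ east steps at height
$i-1$ stays weakly above the diagonal. For example,
$\B_3=\{1,\,x_2,\,x_3,\,x_2x_3,\,x_3^2\}$. By definition, $\B_1=\{1\}$ and, for
$n\ge2$,
\begin{equation}\label{Brec}
\B_n=\{x_n^a\,m\ |\ a\ge0,\ m\in\B_{n-1},\ a+\deg m<n\}.
\end{equation}
To count these monomials we use the series
$$W_n(t)=\frac{1-2t}{(1-t)^{n+1}},$$
whose coefficients are
\begin{equation}\label{coef}
[t^k]\,W_n(t)=\binom{n+k}{k}-2\binom{n+k-1}{k-1}=\frac{n-k}{n+k}\binom{n+k}{k}.
\end{equation}

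\begin{prop}\label{count}
The polynomial $B_n(t)=\sum_{m\in\B_n}t^{\deg m}$ satisfies
$$B_n(t)\equiv W_n(t)\pmod{t^{n+1}}.$$
\end{prop}

\begin{proof}
The coefficient of $t^n$ is zero on both sides, so it suffices to work modulo
$t^n$. The case $n=1$ is then clear. For $n\ge2$, relation \eqref{Brec} and
induction give
\[
B_n(t)\equiv\frac{B_{n-1}(t)}{1-t}\equiv\frac{W_{n-1}(t)}{1-t}=W_n(t)\pmod{t^n}.
\qedhere
\]
\end{proof}

\section{The $\K$ ideals}

For $n\ge1$ and $r\ge0$, consider the ideal
$$\K_{n,r}=\langle\, E_\alpha(X_n)\ |\ \ell(\alpha)\ge r\,\rangle$$
of $\Q[X_n]$. Note that $\K_{n,1}\subseteq\J_n$.

\begin{prop}\label{van}
The ideal $\K_{n,r}$ contains every monomial of $\Q[X_n]$ of degree $n+r-1$. In
particular, $\J_n$ contains every monomial of degree at least $n$.
\end{prop}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $r$. The statement holds for
$n=1$ because $x_1^r=E_{(1,\dots,1)}(x_1)$, and for $r=0$ because
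$E_\emptyset=1$. Let $n\ge2$ and $r\ge1$, and let $m$ be a monomial of degree
$d=n+r-1$.

\smallskip
\noindent{\sl First case: $x_n$ does not divide $m$.} By induction,
$m\in\K_{n-1,r+1}$. The generators of this ideal are the $E_{\beta a}(X_{n-1})$
with $\ell(\beta)\ge r$, and by \eqref{rec} they satisfy
$$E_{\beta a}(X_{n-1})=E_{\beta a}(X_n)-x_n^a\,E_\beta(X_n)\in\K_{n,r}.$$
Hence $m\in\K_{n,r}$.

\smallskip
\noindent{\sl Second case: $x_n$ divides $m$.} By induction,
$m/x_n\in\K_{n,r-1}$. So $m$ is a linear combination of products
$u\,x_n^a\,E_\beta(X_n)$ of degree $d$, where $u$ is a monomial in $X_{n-1}$,
$a\ge1$ and $\ell(\beta)\ge r-1$. By \eqref{rec},
$$u\,x_n^a\,E_\beta(X_n)=u\,E_{\beta a}(X_n)-u\,E_{\beta a}(X_{n-1}).$$
The first term on the right is in $\K_{n,r}$ because $\ell(\beta a)\ge r$. The
second is homogeneous of degree $d$ and does not involve $x_n$, so it is in
$\K_{n,r}$ by the first case.
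\end{proof}

For example, when $n=2$ and $r=1$, the first case gives
$x_1^2=E_{11}(X_2)-x_2E_1(X_2)$. The second case then gives
$x_1x_2=x_1E_1(X_2)-x_1^2$ and $x_2^2=E_2(X_2)-x_1^2$.

\section{Proof of the main theorem}

Theorem \ref{main} will follow from the sharper statement below, which is
Theorem 4.1 of \cite{ABB}.

\begin{theo}\label{basis}
The Dyck monomials $\B_n$ form a basis of $\R_n$.
\end{theo}

We need two lemmas. The linear span of a set $S$ is written $\Lin[S]$.

\begin{lemm}\label{span}
We have $\Q[X_n]=\Lin[\B_n]+\J_n$.
\end{lemm}

\begin{proof}
This is clear for $n=1$. Let $n\ge2$, and put $V=\Lin[\B_n]+\J_n$. If
$m\in\B_n$, then $x_nm$ either belongs to $\B_n$ or has degree $n$. In the
latter case it lies in $\J_n$, by Proposition \ref{van}. Thus
$x_nV\subseteq V$.

Since $M_\alpha(X_n)-M_\alpha(X_{n-1})$ is divisible by $x_n$, we have
$\J_{n-1}\subseteq\J_n+x_n\Q[X_n]$. Also $\B_{n-1}\subseteq\B_n$. By induction
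on $n$,
$$\Q[X_n]=\Lin[\B_{n-1}]+\J_{n-1}+x_n\Q[X_n]\subseteq V+x_n\Q[X_n].$$
Iterating this inclusion and using $x_nV\subseteq V$, we get
$\Q[X_n]\subseteq V+x_n^n\,\Q[X_n]$. The right-hand side equals $V$, because
$x_n^n\in\J_n$.
\end{proof}

\begin{lemm}\label{gen}
Let $\A$ be a set of monomials that spans $\R_n$. For every $d\ge0$, the space
$\Q[X_n]^{(d)}$ is spanned by the products $m\,M_\alpha(X_n)$ with $m\in\A$ and
$\deg m+|\alpha|=d$.
\end{lemm}

\begin{proof}
Any $P\in\Q[X_n]^{(d)}$ can be written as
$$P=P_0+\sum_{\gamma\ne\emptyset}P_\gamma M_\gamma,\qquad P_0\in\Lin[\A].$$
Keeping only the terms of degree $d$, we may assume that $P_0$ is homogeneous of
degree $d$, and $P_\gamma$ of degree $d-|\gamma|<d$. By induction on $d$, each
$P_\gamma$ is a linear combination of products $m\,M_\beta$ of that degree, with
$m\in\A$. Finally, $M_\beta M_\gamma$ is quasi-symmetric, and so is a linear
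combination of the $M_\alpha$ with $|\alpha|=|\beta|+|\gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Let $d\le n$. By \eqref{comp} and Proposition \ref{count}, the number of pairs
$(m,\alpha)$ with $m\in\B_n$ and $\deg m+|\alpha|=d$ is
\begin{equation}\label{tight}
[t^d]\left(\frac{1-2t}{(1-t)^{n+1}}\cdot\frac{1-t}{1-2t}\right)
=[t^d]\,\frac1{(1-t)^n}=\dim\Q[X_n]^{(d)}.
\end{equation}

By Lemma \ref{span}, $\B_n$ spans $\R_n$. If it were not a basis, then
$\A=\B_n\setminus\{m_0\}$ would still span $\R_n$ for some $m_0\in\B_n$. Take
$d=\deg m_0<n$. By Lemma \ref{gen}, the space $\Q[X_n]^{(d)}$ would have a
spanning family indexed by the pairs counted in \eqref{tight}, with
$(m_0,\emptyset)$ left out. This family has fewer than $\dim\Q[X_n]^{(d)}$
members, a contradiction.
\end{proof}

For $n=3$, the count \eqref{tight} reads
$$(1+2t+2t^2)(1+t+2t^2+4t^3+\cdots)=1+3t+6t^2+10t^3+\cdots,$$
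and $1,3,6,10$ are the numbers of monomials of degrees $0,1,2,3$ in three
variables.

\section{Hilbert series}

It remains to pass from the basis to the formulas of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
For the scalar product \eqref{scal}, distinct monomials are orthogonal and
$\langle X^\nu,X^\nu\rangle=\nu_1!\cdots\nu_n!>0$. Since $\J_n$ is homogeneous,
it follows that $\SH_n$ is graded and that
$\Q[X_n]^{(k)}=\J_n^{(k)}\oplus\SH_n^{(k)}$ for all $k$. So $\SH_n$ and $\R_n$
have the same Hilbert series, which is $B_n(t)$ by Theorem \ref{basis}. This
polynomial has degree less than $n$, so Proposition \ref{count} and \eqref{coef}
give \eqref{hilb}. Finally, $W_{n+1}(t)=W_n(t)/(1-t)$, and therefore
$$B_n(1)=\sum_{k=0}^n\,[t^k]\,W_n(t)=[t^n]\,W_{n+1}(t)
=\frac1{2n+1}\binom{2n+1}{n}=C_n.$$
This is \eqref{dim}.
\end{proof}

\begin{rema}\rm
The proof of Theorem \ref{basis} is valid over any field. Moreover, Lemma
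\ref{gen} and \eqref{tight} show that, for $d\le n$, the products $m\,M_\alpha$
of degree $d$ with $m\in\B_n$ form a basis of $\Q[X_n]^{(d)}$. In this sense
$\Q[X_n]$ is free over the quasi-symmetric polynomials up to degree $n$, and
\eqref{hilb} is the truncated ratio of their Hilbert series.
\end{rema}

\end{document}
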